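\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Kb}{\mathcal{K}^{\mathrm b}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\title[Brackets and Brauer tree algebras]{Brackets and 2-term tilting complexes for Brauer tree algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brauer tree algebras, 2-term tilting complexes, $g$-vectors, $f$-vectors}

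\begin{document}

\begin{abstract}
Asashiba, Mizuno and Nakashima determined the $f$-vector of the simplicial complex of 2-term pretilting complexes of a Brauer tree algebra. We give a short and direct proof of their theorem. From each integer vector we build a 2-term pretilting complex by matching brackets around the vertices of the tree. Its number of indecomposable summands is half the number of places left unmatched. An elementary count of integer vectors then gives the $h$-vector and the $f$-vector. The argument is the same for all trees, multiplicities and base fields.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the formula counting the 2-term pretilting complexes of a Brauer tree algebra. These algebras describe the blocks of finite groups with cyclic defect, and Rickard \cite{R} classified them up to derived equivalence by the number of edges and the multiplicity. Their 2-term tilting complexes correspond to support $\tau$-tilting modules \cite{AIR} and are the maximal faces of a simplicial complex \cite{DIJ}.

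We fix some notation in order to state the result. Let $A_G$ be the algebra of a Brauer tree $G$, and let $\Delta(A_G)$ be the simplicial complex just mentioned. Its number $f_{j-1}$ of faces with $j$ vertices is the number of basic 2-term pretilting complexes with $j$ indecomposable summands. The following theorem is due to Asashiba, Mizuno and Nakashima.

\begin{thm}[{\cite[Theorem 1.1]{AMN}}]\label{main}
Let $G$ be a Brauer tree with $n$ edges and any multiplicity. The $f$-polynomial and the $h$-polynomial of $\Delta(A_G)$ are
\[
f(x)=\sum_{j=0}^n\frac{(n+j)!}{j!\,j!\,(n-j)!}\,x^{n-j},
\qquad
h(x)=\sum_{j=0}^n\binom nj^2x^{n-j}.
\]
In particular, $A_G$ has $\binom{2n}{n}$ basic 2-term tilting complexes, and all these numbers are derived invariants of Brauer tree algebras.
\end{thm}

Our proof has two steps. For an integer vector $g=(g_i)$ indexed by the edges of $G$, put
\begin{equation}\label{norm}
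s_v(g):=\sum_{i\ni v}g_i,\qquad \|g\|:=\frac12\sum_{v}|s_v(g)|,
\end{equation}
where $v$ runs over the vertices and $i\ni v$ over the edges at $v$. In Section \ref{sec:brackets} we write down a 2-term pretilting complex with $g$-vector $g$ and see that it has $\|g\|$ indecomposable summands. In Section \ref{sec:count} we count the vectors with $\|g\|\le k$.

The number $\binom{2n}{n}$ was first found for stars by Adachi \cite{Ad} and for lines by Aoki \cite{Ao1}. The proof of Theorem \ref{main} in \cite{AMN} starts from the classification of pretilting complexes by signed walks, due to Adachi, Aihara and Chan \cite{AAC}. It shows that the $g$-polytope is convex and symmetric, passes to a star by Kauer moves, and then applies Ehrhart theory and the results of \cite{ABHPS} on root polytopes. Aoki \cite{Ao2} obtained the number $\binom{2n}{n}$ for all trees from the same classification by gluing along edges. The shortest earlier route to the whole theorem that we know is that of Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM}. They determine the $g$-vectors of the indecomposable pretilting complexes, prove convexity, and so identify the $g$-polytope of every Brauer tree algebra with the root polytope of type $\mathbb A_n$, whose Ehrhart series is known.

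The proof below needs no prior classification of modules or complexes. It also does without $\tau$-tilting finiteness, mutation, polytopes and a reduction to multiplicity one. About $A_G$ it uses only the elementary facts (A1)--(A3) of Section \ref{sec:prelim}. From tilting theory it uses only Proposition \ref{general}, which is not specific to Brauer trees. The description of the $g$-polytope comes out at the end as a corollary.

Several of the underlying ideas are known. Counting non-basic complexes by their number of summands, and identifying the Grothendieck group with the root lattice, both appear in \cite{AHIKM}. Our construction is a version for trees of the recovery of a lamination from its coordinates; see Fomin--Thurston \cite{FT} and, for gentle algebras, Palu--Pilaud--Plamondon \cite{PPP} and Aoki--Yurikusa \cite{AY}. The summands it produces are the complexes of signed walks of \cite{AAC}. The numbers in Lemma \ref{ball} are the classical growth numbers of the root lattice \cite{BHV,CS,ABHPS}. None of these results is assumed here. What we add is a direct check that the construction is pretilting (Lemma \ref{rigid}), together with the observation that the construction itself counts the summands.

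\section{Preliminaries}\label{sec:prelim}

This section fixes notation and lists everything that we quote. We work with right modules over algebras over an arbitrary field $\Bbbk$, and we compose maps and paths from right to left.

\subsection{Brauer tree algebras}

Let $G$ be a finite tree with vertex set $G_0$ and edge set $G_1=\{1,\dots,n\}$, where $n\ge1$. Each vertex $v$ carries a cyclic ordering $\sigma_v$ of the edges at $v$ and a multiplicity $m_v\ge1$. In a \emph{Brauer tree} at most one $m_v$ exceeds $1$, but we shall not need this restriction.

\begin{dfn}
The quiver $Q_G$ has vertex set $G_1$. For each $v\in G_0$ and each edge $i$ at $v$, it has an arrow $i\to\sigma_v(i)$, called an \emph{arrow at $v$}. A \emph{path at $v$} is a path consisting of such arrows. Let $C_{v,i}$ be the path at $v$ that goes once around from $i$ to $i$. The algebra $A=A_G$ is the quotient of $\Bbbk Q_G$ by the following relations: the product of two arrows at different vertices of $G$ is zero, and $C_{v,i}^{m_v}=C_{w,i}^{m_w}$ for each edge $i$ with ends $v$ and $w$.
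\end{dfn}

Put $P_i:=e_iA$. A path from $i$ to $j$ gives a map $P_i\to P_j$ by left multiplication. We use the following standard facts (see \cite{S}).
\begin{itemize}
\item[(A1)] The composite of two non-trivial paths at different vertices is zero. Hence, for $i\ne j$, the space $\Hom_A(P_i,P_j)$ is spanned by the paths from $i$ to $j$ at the common vertex of $i$ and $j$. It is zero if there is no such vertex.
\item[(A2)] If $i\neq j$ meet at $v$, then the shortest path from $i$ to $j$ at $v$ is non-zero in $A$.
\item[(A3)] $A$ is a finite dimensional symmetric algebra, and $P_1,\dots,P_n$ represent its indecomposable projective modules without repetition.
\end{itemize}

\subsection{2-term tilting complexes}

A \emph{2-term complex} is an object $T=(T^{-1}\xrightarrow{d}T^0)$ of the Krull--Schmidt category $\Kb(\proj A)$. It is \emph{pretilting} if $\Hom(T,T[r])=0$ for all $r\ne0$, and \emph{tilting} if it also generates $\Kb(\proj A)$ as a thick subcategory. Since $A$ is symmetric, $\Hom(T,T[-1])$ is dual to $\Hom(T,T[1])$. So $T$ is pretilting if and only if $\Hom(T,T[1])=0$, that is,
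\begin{equation}\label{criterion}
\Hom_A(T^{-1},T^0)=\End_A(T^0)\,d+d\,\End_A(T^{-1}).
\end{equation}
The \emph{$g$-vector} $g(T)=(g_i)\in\bbZ^n$ is defined by $[T^0]-[T^{-1}]=\sum_i g_i[P_i]$ in the Grothendieck group. Complexes may be zero and need not be basic. We write $\ell(T)$ for the number of indecomposable summands of $T$, \emph{counted with multiplicity}.

\begin{prp}\label{general}
Let $A$ be any finite dimensional symmetric algebra with $n$ simple modules.
\begin{enumerate}
\item Two 2-term pretilting complexes with the same $g$-vector are isomorphic \cite[Theorem 5.5]{AIR}, \cite[Theorem 6.5]{DIJ}.
\item Every 2-term pretilting complex $T$ is a summand of a 2-term tilting complex. If $T$ is basic, then it is tilting if and only if $\ell(T)=n$ \cite[Proposition 3.3]{AIR}.
\end{enumerate}
\end{prp}

See \cite{DIJ} for these statements over an arbitrary field. The formulas for $f(x)$ and $h(x)$ need only (1).

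\subsection{Simplicial complexes}

The vertices of $\Delta(A)$ are the isomorphism classes of indecomposable 2-term pretilting complexes, or equivalently their $g$-vectors. A finite set of vertices is a face if its direct sum is pretilting. Let $f_{j-1}$ be the number of faces with $j$ vertices, so that $f_{-1}=1$. The \emph{$f$-polynomial} is $f(x):=\sum_{j=0}^nf_{j-1}x^{n-j}$ and the \emph{$h$-polynomial} is $h(x):=f(x-1)$.

\section{Brackets and 2-term pretilting complexes}\label{sec:brackets}

This section contains all the algebra in the proof. Its goal is the following theorem.

\begin{thm}\label{structure}
For every $g\in\bbZ^n$ there is, up to isomorphism, exactly one 2-term pretilting complex $T_g$ of $A_G$ with $g$-vector $g$. It satisfies $\ell(T_g)=\|g\|$.
\end{thm}

Fix $g$. Replace each edge $i$ by a \emph{bundle} of $|g_i|$ parallel copies, called \emph{strands}, and give them the sign of $g_i$. For a strand $a$ over $i$ put $P_a:=P_i$. Order each bundle linearly at one end of its edge, and give it the \emph{opposite} order at the other end. This is what one sees on turning counterclockwise around the two ends in a plane drawing.

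At a vertex $v$, list the bundles over $\dots,i,\sigma_v(i),\sigma_v^2(i),\dots$ one after another, each in its order at $v$. This gives a periodic word whose letters are strands. It is infinite in both directions, unless it is empty. An \emph{arc at $v$} is a non-empty finite segment of this word, taken up to shift by the period.

Suppose that an arc $\alpha$ runs from a letter $a$ to a letter $b$ lying $r\ge0$ bundles further on, where empty bundles are counted too. It determines the path of length $r$ at $v$ from the edge of $a$ to the edge of $b$, and thus a map
\[
\la_\alpha\colon P_a\to P_b .
\]
If $\alpha$ is cut at one of its letters into two arcs sharing that letter, then $\la_\alpha$ is the composite of their maps.

\begin{dfn}
The \emph{excess} $\ep(\alpha)$ of an arc is its number of negative letters minus its number of positive letters. A \emph{bracket} is an arc of excess $0$ whose proper non-empty initial segments all have positive excess. Equivalently, it has excess $0$ and its proper non-empty final segments all have negative excess. Define
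\[
T_g:=\Bigl(T^{-1}=\bigoplus_{a\text{ negative}}P_a\xrightarrow{\ d\ }T^0=\bigoplus_{b\text{ positive}}P_b\Bigr),
\qquad d:=\sum_\beta\la_\beta,
\]
where $\beta$ runs over all brackets at all vertices.
\end{dfn}

Thus negative strands play the role of opening parentheses and positive strands that of closing ones. A bracket runs from a negative strand to a positive strand, and we say that it \emph{matches} these two. No bracket is a proper initial or final segment of another, so a strand is matched by at most one bracket at each of its two ends. Clearly $T_g$ has $g$-vector $g$.

\begin{exm}
Let $G$ be a line with edges $1,2,3$, and let $g=(-2,3,-2)$. At the two inner vertices, one period of the word reads
\[
a_1\,a_2\,b_1\,b_2\,b_3\qquad\text{and}\qquad c_1\,c_2\,b_3\,b_2\,b_1,
\]
where the $a$'s, $b$'s and $c$'s lie over $1$, $2$ and $3$. The brackets match $a_2$ with $b_1$, $a_1$ with $b_2$, $c_2$ with $b_3$, and $c_1$ with $b_2$. Hence
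\[
T_g=(P_1\to P_2)\oplus(P_1\oplus P_3\to P_2)\oplus(P_3\to P_2).
\]
The sums $s_v(g)$ are $-2,1,1,-2$, so $\|g\|=3$, as predicted.
\end{exm}

\begin{lem}\label{match}
Let $v$ be a vertex of $G$.
\begin{enumerate}
\item An arc at $v$ with negative first letter and excess $\le0$ begins with a bracket. An arc at $v$ with positive last letter and excess $\ge0$ ends with a bracket.
\item Exactly $|s_v(g)|$ of the strands at $v$ are unmatched at $v$, and $\la_\beta\ne0$ for every bracket $\beta$ at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each letter changes the excess by $\pm1$. So we may take the shortest non-empty initial (respectively, final) segment of excess $0$.

(2) An arc consisting of one full period has excess $-s_v(g)$. If $s_v(g)\ge0$, then by (1) each negative strand starts a bracket of length at most one period. These are all the brackets at $v$, and they leave $s_v(g)$ positive strands unmatched. If $s_v(g)\le0$, argue in the same way with the brackets ending in the positive strands. In both cases the path of a bracket is a shortest path at $v$ between two different edges, so (A2) applies.
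\end{proof}

The next lemma is the key step.

\begin{lem}\label{rigid}
The complex $T_g$ is pretilting.
\end{lem}

\begin{proof}
Put $N:=\End_A(T^0)\,d+d\,\End_A(T^{-1})$. By (A1), the maps of the arcs from negative to positive strands span $\Hom_A(T^{-1},T^0)$. Call such an arc $\alpha$ \emph{bad} if $\la_\alpha\notin N$. By \eqref{criterion}, we must show that there is no bad arc. We claim the following.
\begin{itemize}
\item[$(+)$] If there is a bad arc of excess $\le0$ at $v$, then there is a bad arc of excess $\ge0$ at a vertex joined to $v$ by an edge $i$ with $g_i>0$.
\item[$(-)$] If there is a bad arc of excess $\ge0$ at $v$, then there is a bad arc of excess $\le0$ at a vertex joined to $v$ by an edge $i$ with $g_i<0$.
\end{itemize}
Given one bad arc, we can apply these two statements alternately. We obtain an infinite walk in $G$ whose consecutive edges have opposite signs. Such a walk never backtracks, which is impossible in a finite tree.

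To prove $(+)$, let $\alpha$ be a bad arc at $v$ from $a$ to $b$ with $\ep(\alpha)\le0$. By Lemma \ref{match}(1), we can cut it into a bracket $\beta$ from $a$ to a positive strand $c$ and an arc $\gamma$ from $c$ to $b$. Let $w$ be the other end of $c$. Besides $\beta$, at most one bracket $\beta'$ ends in $c$, and it is a bracket at $w$. Regarding $\la_\gamma$ as an endomorphism of $T^0$, we get
\[
\la_\alpha+\la_\gamma\la_{\beta'}=\la_\gamma d\in N,
\]
where the second term is omitted if $\beta'$ does not exist. Since $\alpha$ is bad, $\beta'$ exists and $\la_\gamma\la_{\beta'}\notin N$. In particular this composite is non-zero. The path of $\beta'$ is non-trivial, so by (A1) the path of $\gamma$ is trivial.

Hence $b$ and $c$ belong to the same bundle, and $c\le b$ in its order at $v$. Therefore $b\le c$ at $w$. As $\beta'$ starts outside this bundle, it passes through $b$ on its way to $c$. Let $\alpha'$ be the initial segment of $\beta'$ ending at this letter $b$. Then $\la_{\alpha'}=\la_\gamma\la_{\beta'}$, so $\alpha'$ is a bad arc at $w$. Moreover $\ep(\alpha')\ge0$, because $\beta'$ is a bracket.

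The proof of $(-)$ is the mirror image. Now $\alpha$ consists of an arc $\gamma$ from $a$ to a negative strand $c$, followed by a bracket. We have $\la_\alpha+\la_{\beta'}\la_\gamma=d\la_\gamma\in N$, where $\beta'$ is the bracket starting from $c$ at its other end $w$. As before, $\beta'$ exists and the path of $\gamma$ is trivial, so $a\le c$ at $v$ and $c\le a$ at $w$. The final segment of $\beta'$ starting from $a$ is then bad and has excess $\le0$.
\end{proof}

\begin{lem}\label{summands}
We have $\ell(T_g)=\|g\|$.
\end{lem}

\begin{proof}
Link two strands whenever a bracket matches them. A strand has at most one link at each end, and linked strands lie over different edges. So each connected component is a chain of strands lying over a walk in $G$ without backtracking, that is, over a simple path in the tree. Each chain has exactly two unmatched ends. By Lemma \ref{match}(2), there are $\frac12\sum_v|s_v(g)|=\|g\|$ chains.

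The complex $T_g$ is the direct sum of the complexes $S$ given by the chains, and it remains to show that each $S$ is indecomposable. Signs alternate along a chain, so two different strands of the same sign in it have no common vertex. By (A1), a chain map $S\to S$ is therefore diagonal, with one entry in $\End_A(P_a)$ for each strand $a$. If the map is idempotent, then each entry is $0$ or $1$. Linked strands have the same entry, because $\la_\beta\ne0$ for each bracket $\beta$. So the only idempotents are $0$ and $1$, and the algebra of chain maps $S\to S$ is local. Its quotient $\End_{\Kb(\proj A)}(S)$ is non-zero since $g(S)\ne0$, so it is local too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Lemmas \ref{rigid} and \ref{summands} give existence and the formula. Proposition \ref{general}(1) gives uniqueness.
\end{proof}

\section{Counting the faces}\label{sec:count}

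In this section we deduce Theorem \ref{main} by counting in two ways the 2-term pretilting complexes with at most $k$ summands.

\begin{lem}\label{ball}
For every integer $k\ge0$,
\[
\#\{g\in\bbZ^n\mid\|g\|\le k\}=\sum_{p=0}^n\binom np^2\binom{k+n-p}{n}.
\]
\end{lem}

\begin{proof}
Colour the vertices of $G$ black and white so that neighbours differ. Put $y_v:=s_v(g)$ for white $v$ and $y_v:=-s_v(g)$ for black $v$. Then $\sum_vy_v=0$. Choose a root $v_0$, and pair every other vertex with its edge towards $v_0$. With this pairing, the linear map $g\mapsto y:=(y_v)_{v\ne v_0}$ is triangular with diagonal entries $\pm1$. Hence it is a bijection $\bbZ^n\to\bbZ^n$.

Let $y^+$ be the sum of the positive entries of $y$, and let $-y^-$ be the sum of the negative ones. Then
\[
\|g\|=\tfrac12\bigl(y^++y^-+|y^+-y^-|\bigr)=\max(y^+,y^-).
\]
Consider the vectors $y$ with $y^+,y^-\le k$ that have exactly $p$ positive entries. There are $\binom np$ choices for the positions of these entries and $\binom kp$ choices for their values. There are $\binom{k+n-p}{n-p}$ choices for the other $n-p$ entries, which are $\le 0$. Finally, $\binom kp\binom{k+n-p}{n-p}=\binom np\binom{k+n-p}{n}$.
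\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Krull--Schmidt property, a 2-term pretilting complex $T$ with $\ell(T)\le k$ amounts to a face of $\Delta(A_G)$ together with positive multiplicities of sum at most $k$ on its vertices. A face with $j$ vertices admits $\binom kj$ such choices. Theorem \ref{structure}, Lemma \ref{ball} and Vandermonde's identity therefore give
\[
\sum_{j\ge0}f_{j-1}\binom kj
=\sum_{p=0}^n\binom np^2\binom{k+n-p}{n}
=\sum_{j=0}^n\sum_{p=0}^n\binom np^2\binom{n-p}{n-j}\binom kj .
\]
Taking $k=0,1,2,\dots$ in turn, we find that $f_{j-1}=0$ for $j>n$, and that
\[
f_{j-1}=\sum_{p=0}^n\binom np^2\binom{n-p}{n-j}\qquad(0\le j\le n).
\]
This says that $f(x)=\sum_p\binom np^2(x+1)^{n-p}$, which is the formula for $h(x)$. Since $\binom np\binom{n-p}{n-j}=\binom nj\binom jp$, we also obtain
\[
f_{j-1}=\binom nj\sum_{p}\binom np\binom jp=\binom nj\binom{n+j}{j}=\frac{(n+j)!}{j!\,j!\,(n-j)!}.
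\]
By Proposition \ref{general}(2), the number of basic 2-term tilting complexes is $f_{n-1}=\binom{2n}{n}$. All these numbers depend only on $n$. This is the rank of the Grothendieck group of $\Kb(\proj A_G)$, which is a derived invariant.
\end{proof}

We end by recovering the convexity and symmetry proved in \cite{AMN}. The \emph{$g$-polytope} $\mathcal P(A_G)$ is the union of the simplices $\conv(0,g(T_1),\dots,g(T_n))$ over all basic 2-term tilting complexes $T_1\oplus\dots\oplus T_n$. Formula \eqref{norm} defines a norm on $\bbR^n$.

\begin{cor}
We have $\mathcal P(A_G)=\{g\in\bbR^n\mid\|g\|\le1\}$. In particular, $\mathcal P(A_G)$ is convex and symmetric about the origin.
\end{cor}

\begin{proof}
By Theorem \ref{structure}, each $g(T_i)$ has norm $1$, so each simplex lies in the unit ball. Conversely, let $g$ be a rational point of the ball, and choose an integer $k\ge1$ with $kg\in\bbZ^n$. Then $T_{kg}$ has at most $k$ indecomposable summands. By Proposition \ref{general}(2), all of them occur in one basic 2-term tilting complex, so $g$ lies in its simplex. The rational points are dense in the ball, and the finite union $\mathcal P(A_G)$ is closed.
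\end{proof}

In the coordinates $(y_v)_{v\in G_0}$ this ball is the root polytope of type $\mathbb A_n$, in agreement with \cite{AHIKM}.

\end{document}
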